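\documentclass{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Err}{\operatorname{Error}}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\smin}{s_{\min}}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tX}{\tilde X}

\title{On the number of variables to use when the data select them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study least squares regression on $p$ of $N$ uncorrelated Gaussian variables, chosen by looking at the $n<N$ responses. When the choice ignores the data, the prediction error grows like $n/(n-p)$, which is the peak of the double descent curve. We show that the two classical data-driven rules behave in opposite ways. Forward selection (orthogonal matching pursuit) has no peak: its error stays within a constant factor of the variance of the response for every $p\le n$, including the square fit $p=n$. Best subset selection keeps the peak, and so is worse than its greedy approximation by an unbounded factor. When $N/n\to\infty$ we find the limiting errors exactly. For $p/n\to\alpha\in(0,1)$, in units of the variance of the noise and weak signal, they are $2$ for forward selection and $1+1/(1-\alpha)$ for best subset selection.
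\end{abstract}

\section{Introduction}

In subset regression, a linear model is fit by least squares to some of the available variables. Let $X=[x_1|\cdots|x_N]$ be an $n\times N$ design matrix and $y\in\R^n$ the responses. For $S\subset\{1,\dots,N\}$ with $|S|\le n$, let $\hat\theta(S)$ be the least squares fit supported on $S$, and let $r(S)=y-X\hat\theta(S)$. There are three standard ways to choose $p$ variables.
\begin{itemize}
\item A \emph{fixed order} takes the first $p$ variables of a list that does not depend on the data.
\item \emph{Best subset selection} takes the set $S_p^*$ of size $p$ that minimizes $\|r(S)\|$.
\item \emph{Forward selection} starts from $S_0=\emptyset$, and obtains $S_{t+1}$ from $S_t$ by adding the variable that maximizes $|\langle x_j,r(S_t)\rangle|$. This rule is also called orthogonal matching pursuit.
\end{itemize}

The risk as a function of $p$ is well understood for fixed orders. It blows up as $p$ approaches $n$ \cite{BF}, and the minimum norm fit makes it fall again for $p>n$ \cite{BHMM,BHX}. Xu and Hsu \cite{XH} computed this curve for principal components listed by decreasing population variance. They noted that such a list takes no account of how the variables correlate with the response.

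In practice the response is often used to choose the variables, and this is regarded as an additional source of over-fitting. One might therefore expect it to raise the peak at $p=n$. We show that the outcome depends on how the search is done. Greedy search removes the peak, and exhaustive search does not.

\paragraph{Our data model.}
As in \cite{XH}, the variables are independent centered Gaussians with known variances. We standardize them, so $X$ has i.i.d.\ $\mathcal N(0,1)$ entries, and
\[ y=X\theta+\sigma w,\qquad w\sim\mathcal N(0,I_n)\ \text{independent of }X. \]
The vector $\theta$ is deterministic, and $\sigma=0$ is allowed. The prediction error on a new observation, and the part of it caused by noise and omitted variables, are
\[ \Err(S):=\sigma^2+\|\hat\theta(S)-\theta\|^2,\qquad v_S:=\sigma^2+\sum_{j\notin S}\theta_j^2 . \]
Thus $v_\emptyset$ is the variance of the response. For a deterministic $S$ of size $p$ with $n-p\to\infty$, one has $\Err(S)=(1+\op(1))\,v_S\,n/(n-p)$.

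\paragraph{Our results.}
In Section~\ref{sec:peak}, we let $n/N\to\beta<1$. We prove that the error of forward selection is $O(v_\emptyset)$ simultaneously for all $p\le n$. For $\beta>0$, we prove that the error of best subset selection is of order $v_\emptyset/(1-\alpha)$ when $p/n\to\alpha$ and $\alpha$ is close to $1$.

In Section~\ref{sec:exact}, we let $N/n\to\infty$ and obtain exact formulas. The two rules have the same limiting error when $p$ is of order $n/\log(N/n)$. After that, the error of forward selection levels off at twice the variance of the noise and weak signal, while that of best subset selection diverges as $p/n\to1$.

\paragraph{Related works.}
Sharp analyses of principal component regression now cover sample components \cite{GR}, and there are dimension-free formulas \cite{Cheng} and instance-wise comparisons \cite{KFBLW} for spectral filters. These estimators are linear in $y$, whereas the ones studied here are not.

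Standard guarantees for forward selection \cite{TG,Zhang,IL} and best subset selection \cite{RWY} concern sparse models and do not describe what happens as $p/n\to1$. In simulations with sparse models, greedy and exhaustive search perform very similarly \cite{HTT}. Gamarnik and Zadik \cite{GZ} analyzed the optimal residual for binary coefficients by a conditional second moment method. Nakanishi-Ohno et al.\ \cite{NOOK} studied the residual of exhaustive search by the replica method. We know of no earlier determination of the prediction error of best subset selection with $p$ proportional to $n$.

Muthukumar et al.\ \cite{MVSS} proved an excess risk lower bound of order $\sigma^2/\log(N/n)$ for a class of sparse interpolators that includes forward selection run to completion; see also \cite{CL}. The minimum $\ell_1$ norm interpolator uses $n$ variables and attains this rate \cite{WDY}, and its risk in the proportional regime is known \cite{LW}. So good sets of size $n$ exist. Our results show that forward selection finds a set with bounded error, but does not attain that rate. Its over-fitting is \emph{tempered} in the sense of \cite{Mall}.

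We borrow three ideas. Fletcher and Rangan \cite{FR} observed that the correlations of null variables with the residual are sampled Brownian motions when the algorithm is confined to the true support. We combine this with iterative Gaussian conditioning, as in \cite{Bolt}. Our Lemma~\ref{lem:hit} uses rounds of rapidly decreasing size, in the spirit of Kim and Roche \cite{KR}.

\paragraph{Notations for asymptotics.}
Limits are taken as $n\to\infty$, and ``w.h.p.''\ means with probability tending to one. We write $L:=\log(N/n)$, and $\smin$ for the smallest singular value of a tall matrix. The positive constants $c,C$ may change from line to line.

\section{Analysis near the interpolation threshold}\label{sec:peak}

We make the following assumptions, for a constant $K$.
\begin{itemize}
\item[\textbf{A.1}] $n/N\to\beta\in[0,1)$, and $N\le n^K$.
\item[\textbf{A.2}] $v_S\ge v_\emptyset/K>0$ for every $S$ with $|S|\le n$.
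\end{itemize}
Assumption A.2 holds for every $\theta$ with bounded signal-to-noise ratio. It also holds without noise if the signal is spread out. An example is $\theta_j^2=j^{-\kappa}$ with $\kappa<1$, which is the polynomial decay model of \cite{XH} with coefficients $\pm1$.

\subsection{Main results}

\begin{theorem}\label{thm:greedy}
Assume A.1 and A.2. There is a constant $C$, depending only on $\beta$ and $K$, such that w.h.p.
\[ \max_{0\le p\le n}\Err(S_p)\ \le\ C\,v_\emptyset . \]
\end{theorem}

The range includes $p=n$, where the fit inverts a square matrix. For a fixed order, the error there is of order $n\,v_\emptyset$.

\begin{theorem}\label{thm:best}
Assume A.1 with $\beta>0$, and A.2. There are constants $\alpha_0<1$ and $c,C>0$, depending only on $\beta$ and $K$, such that if $p/n\to\alpha\in(\alpha_0,1)$, then w.h.p.
\[ \frac{c\,v_\emptyset}{1-\alpha}\ \le\ \Err(S_p^*)\ \le\ \frac{C\,v_\emptyset}{1-\alpha}. \]
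\end{theorem}

Together, the theorems give $\Err(S_p^*)/\Err(S_p)\ge c/(1-\alpha)$. Solving the subset problem exactly lowers the training error and raises the prediction error by a factor that is unbounded as $\alpha\to1$.

The proofs are sketched next and given in full in Appendices~\ref{app:greedy} and~\ref{app:best}. Both use the fact that, for a fixed set $S$, the size of the residual is independent of the conditioning of $X_S$. In a union bound over sets, the probabilities of an unusually small residual and of unusual conditioning therefore multiply. If the small residual already uses up the number of available sets, the conditioning must be typical.

\subsection{Proof sketch for Theorem~\ref{thm:greedy}}

Suppose $m=n-t$ steps remain, and put $\ell=\log(N/m)$. We first show that the largest squared correlation with the normalized residual is at least about $2\ell$. Hence the next $m/4$ steps shrink the norm of the residual by a factor $e^{\ell/4}$.

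These steps also increase the norm of the inverse of the selected matrix. A plain union bound limits the increase to about $e^{\ell/3}$, which is too weak. After we charge for the decrease in the residual, the limit becomes about $e^{\ell/3-\ell/4}=e^{\ell/12}$. The residual thus shrinks faster than the inverse grows, and the changes in $\hat\theta$ are summable over blocks of steps.

\subsection{Proof sketch for Theorem~\ref{thm:best}}

The first moment method gives a lower bound on the smallest residual among all $\binom Np$ sets. We show that this bound is attained up to a constant factor. The best subset is then conditioned like a typical set, and has the error of one.

The difficulty is that the second moment method produces such a set only with exponentially small probability. We raise this probability to $1-o(1)$ with a few reserved variables. The tool is a general lemma: a compact set of Gaussian measure $e^{-\delta}$, with $\delta\ge\sqrt n$, is hit w.h.p.\ by a suitably scaled random affine subspace of dimension $O(\delta)$.

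\section{Analysis when variables far outnumber observations}\label{sec:exact}

When $\beta=0$ the same arguments give exact constants. We assume that the signal consists of a few strong coefficients and any number of weak ones.
\begin{itemize}
\item[\textbf{B.1}] $\beta=0$, and there is a set $H$ with $|H|=o(n/L)$ such that
$\max_{|S|\le n}\sum_{j\in S\setminus H}\theta_j^2=o(v_\emptyset/L)$.
\end{itemize}
We put $v:=v_H$. If $\theta$ has $o(n/L)$ non-zero entries, we can take $v=\sigma^2$. For $\theta_j^2=j^{-\kappa}$, we can take $H=\emptyset$ if $\kappa<1$, and $H=\{j\le\sqrt n\}$ if $\kappa>1$.

\begin{theorem}\label{thm:exact}
Assume A.1, A.2 and B.1.
\begin{itemize}
\item[(i)] If $p\le n$ and $\liminf pL/n>0$, then
\[ \Err(S_p)=v\,\bigl(2-e^{-2pL/n}+\op(1)\bigr). \]
In particular, $\Err(S_n)=v\,(2+\op(1))$.
\item[(ii)] If $pL/n$ has a limit in $(0,\infty)$, the same formula holds for $S_p^*$.
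\item[(iii)] If $p/n\to\alpha\in(0,1)$, then
\[ \Err(S_p^*)=v\,\Bigl(1+\frac1{1-\alpha}+\op(1)\Bigr). \]
\end{itemize}
\end{theorem}

For comparison, a fixed order that lists $H$ first has limiting error $v/(1-\alpha)$. Best subset selection follows this curve shifted up by exactly $v$. Forward selection is better than this fixed order once $\alpha>1/2$. The proof is in Appendix~\ref{app:exact}.

\section{Discussion}

The cost of using too many variables depends on the selection algorithm, and is not determined by $p/n$. Greedy search fits most of the noise early, while the selected matrix is still well conditioned, and its later variables have little left to fit. Exhaustive search uses all $p$ variables at once to make the residual tiny, and inherits the conditioning of a generic $n\times p$ matrix.

Several questions remain open. Our proofs use independent Gaussian variables. They do not cover the variant of forward selection that minimizes the residual at each step, because that rule also looks at column norms. We have not identified the constant in Theorem~\ref{thm:best}, and Theorem~\ref{thm:exact} does not treat best subset selection for $n/L\ll p\ll n$. Finally, our bounds hold in probability, and we make no claim about the expected error at $p=n$.

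\begin{thebibliography}{99}\small
\bibitem{BHMM} M. Belkin, D. Hsu, S. Ma and S. Mandal. Reconciling modern machine-learning practice and the classical bias--variance trade-off. \emph{PNAS}, 2019.
\bibitem{BHX} M. Belkin, D. Hsu and J. Xu. Two models of double descent for weak features. arXiv:1903.07571.
\bibitem{Bolt} E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.}, 2014.
\bibitem{BF} L. Breiman and D. Freedman. How many variables should be entered in a regression equation? \emph{JASA}, 1983.
\bibitem{CL} N. Chatterji and P. Long. Foolish crowds support benign overfitting. \emph{JMLR}, 2022.
\bibitem{Cheng} C. Cheng. Dimension-free spectral laws and the risk of spectral filters. arXiv:2611.21254.
\bibitem{DS} K. Davidson and S. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~1, 2001.
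\bibitem{FR} A. Fletcher and S. Rangan. Orthogonal matching pursuit: a Brownian motion analysis. arXiv:1105.5853.
\bibitem{GZ} D. Gamarnik and I. Zadik. High dimensional regression with binary coefficients. Estimating squared error and a phase transition. \emph{COLT}, 2017.
\bibitem{GR} A. Green and E. Romanov. The high-dimensional asymptotics of principal component regression. arXiv:2405.11676.
\bibitem{HMT} N. Halko, P.-G. Martinsson and J. Tropp. Finding structure with randomness. \emph{SIAM Review}, 2011.
\bibitem{HTT} T. Hastie, R. Tibshirani and R. J. Tibshirani. Best subset, forward stepwise or lasso? \emph{Statistical Science}, 2020.
\bibitem{IL} C.-K. Ing and T. L. Lai. A stepwise regression method and consistent model selection for high-dimensional sparse linear models. \emph{Statistica Sinica}, 2011.
\bibitem{KFBLW} J. Kim, H. Fu, P. Bartlett, J. D. Lee and J. Wu. Principal component regression dominates all monotone spectral filters for linear regression. arXiv:2609.39440.
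\bibitem{KR} J. H. Kim and J. Roche. Covering cubes by random half cubes, with applications to binary neural networks. \emph{J. Comput. System Sci.}, 1998.
\bibitem{LW} Y. Li and Y. Wei. Minimum $\ell_1$-norm interpolators: precise asymptotics and multiple descent. Preprint, 2021.
\bibitem{Mall} N. Mallinar, J. Simon, A. Abedsoltan, P. Pandit, M. Belkin and P. Nakkiran. Benign, tempered, or catastrophic: a taxonomy of overfitting. \emph{NeurIPS}, 2022.
\bibitem{MVSS} V. Muthukumar, K. Vodrahalli, V. Subramanian and A. Sahai. Harmless interpolation of noisy data in regression. \emph{IEEE J. Sel. Areas Inf. Theory}, 2020.
\bibitem{NOOK} Y. Nakanishi-Ohno, T. Obuchi, M. Okada and Y. Kabashima. Sparse approximation based on a random overcomplete basis. \emph{J. Stat. Mech.}, 2016.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{RWY} G. Raskutti, M. Wainwright and B. Yu. Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. \emph{IEEE Trans. Inf. Theory}, 2011.
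\bibitem{TG} J. Tropp and A. Gilbert. Signal recovery from random measurements via orthogonal matching pursuit. \emph{IEEE Trans. Inf. Theory}, 2007.
\bibitem{WDY} G. Wang, K. Donhauser and F. Yang. Tight bounds for minimum $\ell_1$-norm interpolation of noisy data. \emph{AISTATS}, 2022.
\bibitem{XH} J. Xu and D. Hsu. On the number of variables to use in principal component regression. arXiv:1906.01139.
\bibitem{Zhang} T. Zhang. Sparse recovery with orthogonal matching pursuit under RIP. \emph{IEEE Trans. Inf. Theory}, 2011.
\end{thebibliography}

\appendix

\section{Supporting facts}

From now on we rescale so that $v_\emptyset=1$. We often use
$\binom Nk\le\exp(k\log(N/m)+m)$ for $k\le m$, and the following standard facts. Here $G$ is an $a\times k$ standard Gaussian matrix, and $g$ is a standard Gaussian vector.
\begin{itemize}
\item[(G1)] $\P(\|G\|>\sqrt a+\sqrt k+s)\le e^{-s^2/2}$. If $k\le a$, also $\P(\smin(G)<\sqrt a-\sqrt k-s)\le e^{-s^2/2}$ \cite{DS}.
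\item[(G2)] If $k\le a$, then $\P(\smin(G)\le\epsilon)\le\bigl(e\epsilon\sqrt a/(a-k+1)\bigr)^{a-k+1}$. See \cite[Proposition A.3]{HMT}; for $k=1$ this is the Chernoff bound.
\item[(G3)] If $f$ is $1$-Lipschitz and $\P(f(g)\le b)\ge e^{-\delta}$, then $\P(f(g)>b+\sqrt{2\delta}+\sqrt{2t})\le e^{-t}$. This is Gaussian concentration.
\item[(G4)] If $g,g'$ are $\rho$-correlated standard Gaussian vectors, then $\P(g\in A,\,g'\in A)\le\P(g\in A)^{2/(1+|\rho|)}$. This is hypercontractivity \cite[Chapter 11]{OD}.
\item[(G5)] If $0\le f\le1$ and $\mu=\E f(g)>0$, then $\|\E[f(g)g]\|\le\mu\sqrt{2\log(1/\mu)}$. This follows from Jensen's inequality for $e^{\langle a,g\rangle}$ under the density $f/\mu$.
\end{itemize}
By (G1) and a union bound, w.h.p.\ $\|X\|^2\le5N$, and $\|X_S\|^2\le Cn(1+L)$ for all $|S|\le n$.

\begin{lemma}\label{lem:fixed}
Let $S$ be deterministic, with $1\le|S|=p<n$. Put $m=n-p$ and $\xi_S=y-X_S\theta_S$. Then
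\[ \|r(S)\|^2=\|\xi_S\|^2\,b_S,\qquad \Err(S)=v_S+\|\xi_S\|^2(1-b_S)/U_S, \]
where $\|\xi_S\|^2\sim v_S\chi^2_n$, $b_S\sim\Beta(m/2,p/2)$ and $U_S\sim\chi^2_{m+1}$ are independent. Also, $\|r(S)\|$ is independent of $X_S$.
\end{lemma}

\begin{proof}
The vector $\xi_S$ is isotropic Gaussian and independent of $X_S$, and $\hat\theta(S)_S-\theta_S=X_S^+\xi_S$. Given $X_S$, the norms of its projections on the range of $X_S$ and on the complement have fixed laws. The direction $e$ of the first projection is uniform and independent of these norms. Finally, $\|X_S^+e\|^2$ has the law of $a^\top(X_S^\top X_S)^{-1}a$ for a unit vector $a$, which is that of $1/\chi^2_{m+1}$.
\end{proof}

Put $\Lambda(m,p):=\Gamma(\frac{m+p}2)/\bigl(\Gamma(\frac m2+1)\Gamma(\frac p2)\bigr)$, which increases with $p$. For $p\ge2$ and $x\in[0,1]$, integrating the Beta density gives
\begin{equation}\label{eq:beta}
(1-x)^{p/2}\,\Lambda(m,p)\,x^{m/2}\ \le\ \P\bigl(\Beta(m/2,p/2)\le x\bigr)\ \le\ \Lambda(m,p)\,x^{m/2}.
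\end{equation}
With $m=n-p$, we define the \emph{first moment threshold} $x_*=x_*(N,p)$ by
\begin{equation}\label{eq:xstar}
\binom Np\,\Lambda(m,p)\,x_*^{m/2}=1 .
\end{equation}

\section{Proof of Theorem~\ref{thm:greedy}}\label{app:greedy}

At time $t<n$, write $m=n-t$, $\ell=\log(N/m)$ and $r_t=r(S_t)$. Put
\[ z_j(t)=\frac{\langle x_j,r_t\rangle}{\|r_t\|},\qquad z_*(t)=\max_{1\le j\le N}|z_j(t)|,\qquad V_t=\operatorname{span}(y,X_{S_t}). \]
Let $J$ be a set of variables not yet selected. Project $X_J$ on the orthogonal complement of the range of $X_{S_t}$, and use an orthonormal basis that starts with $r_t/\|r_t\|$. The result is the $m\times|J|$ matrix
\[ \tX_J=\begin{bmatrix}z_J^\top\\ Y_J\end{bmatrix}, \]
where $Y_J$ represents the projection of $X_J$ on $V_t^\perp$. For $|J|<m$, minimizing $(1-z_J^\top h)^2+\|Y_Jh\|^2$ over $h$ gives
\begin{equation}\label{eq:Q}
\frac{\|r_t\|^2}{\|r(S_t\cup J)\|^2}=1+Q_J,\qquad Q_J:=z_J^\top(Y_J^\top Y_J)^{-1}z_J .
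\end{equation}

\subsection{The conditional law of the design}

Append the column $x_0=w$ with coefficient $\theta_0=\sigma$, so that $y=\sum_{j\ge0}\theta_jx_j$. This column is never selected. Let $\cF_t$ record $y$, the first $t$ selections, and the projections of all columns on $V_t$.

\begin{lemma}\label{lem:rep}
The following hold for $0\le t<n$, on an enlarged probability space.
\begin{itemize}
\item[(i)] Given $\cF_t$, the rows of $Y_J$ are i.i.d.\ $\mathcal N(0,I-\theta_J\theta_J^\top/v_{S_t})$.
\item[(ii)] Let $\tau_t=\|r_t\|^{-2}$. There are independent standard Brownian motions $B_j$ and random scalars $A_t$ such that
\[ \sqrt{\tau_t}\,z_j(t)=B_j(\tau_t)+A_t\theta_j\qquad\text{for all }j\notin S_t. \]
The increments of the $B_j$ after $\tau_t$ are independent of $\cF_t$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that, given $\cF_t$, the projections on $V_t^\perp$ of the unselected columns are standard Gaussian vectors conditioned on their $\theta$-weighted sum being zero. This implies (i).

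Assume the claim at time $t-1$. The $t$th selection is $\cF_{t-1}$-measurable. Reveal the projection of that column on $V_{t-1}^\perp$, and let $e_t$ be its direction. The other projected columns are now standard Gaussian vectors conditioned on their $\theta$-weighted sum being a known multiple of $e_t$. Their components in $V_t^\perp$ therefore satisfy the claim. Independently, their components along $e_t$ have the form $g_{t,j}+d_t\theta_j$. Here $d_t$ is a random scalar, and $g_t$ is a standard Gaussian vector independent of everything revealed before; its component along $\theta$ is supplied by extra randomness. The same argument with $e_0=y/\|y\|$ starts the induction.

For (ii), let $u_t=r_t/\|r_t\|^2\in V_t$. This vector is orthogonal to the selected columns and has $\langle u_t,y\rangle=1$. So $u_t-u_{t-1}\perp V_{t-1}$, and hence $u_t=\sum_{s\le t}a_se_s$ and $\tau_t=\sum_{s\le t}a_s^2$. Each $a_s$ is known before $g_s$ is revealed. Thus $\langle x_j,u_t\rangle=\sum_{s\le t}a_sg_{s,j}+A_t\theta_j$. Interpolate these sums by independent Brownian bridges. Continue them by independent Brownian motions after $j$ is selected or the algorithm ends.
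\end{proof}

By A.2, the covariance in (i) has its eigenvalues in $[1/K,1]$ whenever $0\notin J$ and $|J|\le m$.

\subsection{Decay of the residual}

Put $m_*=\lceil\log^{10}n\rceil$, and let $j(t)$ be the variable selected at step $t+1$. By (G1) for $X^\top$, we have $\sum_jz_j(t)^2\ge cN$ for all $t$ w.h.p. Together with Lemma~\ref{lem:rep}(i), this shows that w.h.p.
\begin{equation}\label{eq:crude}
z_*(t)^2\ge c\ \ \text{for all }t<n,\qquad
1\le\|Y_{j(t)}\|^2\le(1+o(1))\,m\ \ \text{uniformly for }m\ge m_* .
\end{equation}
By \eqref{eq:Q}, $\tau_{t+1}/\tau_t=1+z_*(t)^2/\|Y_{j(t)}\|^2$.

\begin{lemma}\label{lem:progress}
For each $\epsilon\in(0,1)$ there is a constant $\ell_*$ such that w.h.p., for all $t$ with $m\ge m_*$ and $\ell\ge\ell_*$,
\[ z_*(t)^2\ge(2-\epsilon)\ell,\qquad \log\frac{\|r_t\|}{\|r_{t+1}\|}\ge(1-\epsilon)\frac\ell m . \]
\end{lemma}

\begin{proof}
The second bound follows from the first and \eqref{eq:crude}, since $\ell/m\to0$ uniformly.

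Put $\kappa=\epsilon/20$ and fix $t$. If $me^{\kappa\ell}<n$, let $t'=n-\lceil me^{\kappa\ell}\rceil$. Otherwise let $t'=-1$, with $\tau_{-1}=A_{-1}=0$, $S_{-1}=\emptyset$ and $\cF_{-1}$ trivial. At most $m':=2me^{\kappa\ell}$ variables are selected between $t'$ and $t$. By \eqref{eq:crude}, $\tau_{t'}\le Ce^{-c\kappa\ell}\tau_t\le\kappa\tau_t$ if $\ell_*$ is large. Also, w.h.p.\ $\tau_t-\tau_{t'}\in[n^{-2},N^{2n}]$ for all $t$ under consideration.

Let $\mathcal G$ be the set of $j\ge1$ with $j\notin S_{t'}$ and $|B_j(\tau_{t'})+A_{t'}\theta_j|\le C\sqrt{\tau_{t'}}$. It is $\cF_{t'}$-measurable. For $C$ large, $|\mathcal G|\ge cN$ whenever $\|X\|^2\le5N$. Put $\tilde B_j(s)=B_j(\tau_{t'}+s)-B_j(\tau_{t'})$.

Cover $[n^{-2},N^{2n}]$ by $O(n\log N)$ intervals of the form $[s_0,(1+\kappa)s_0]$. Fix an interval and a sign $\varsigma$, and set $\operatorname{sgn}(0)=1$. Consider the event
\[ \varsigma\operatorname{sgn}(\theta_j)\,\tilde B_j(s)\ge\sqrt{(2-\epsilon/2)\,\ell s}\qquad\text{for all $s$ in the interval.} \]
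It occurs if the left side at $s_0$ exceeds the largest value of the right side by $\sqrt{s_0}$, and then drops by at most $\sqrt{s_0}$. For large $\ell$, its probability is therefore at least $e^{-(1-\epsilon/8)\ell}$.

Given $\cF_{t'}$, these events are independent over $j\in\mathcal G$. Their expected number is at least $cme^{\epsilon\ell/8}\ge4m'$. So more than $m'$ of them occur, except with probability $e^{-cm}$. Since $m\ge m_*$, this holds w.h.p.\ for all $t$, all intervals and both signs.

Take the interval containing $\tau_t-\tau_{t'}$, and take $\varsigma=\operatorname{sgn}(A_t-A_{t'})$. One of the indices just found is still unselected at time $t$, and it satisfies
\[ |z_j(t)|\ge\sqrt{(2-\epsilon/2)(1-\kappa)\ell}-C\ge\sqrt{(2-\epsilon)\ell}.\qedhere \]
\end{proof}

\subsection{Conditioning of a block of variables}

\begin{lemma}\label{lem:block}
W.h.p., the following hold for all $t$ and all non-empty $J\subset\{1,\dots,N\}\setminus S_t$, with $k=|J|$.
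\begin{itemize}
\item[(a)] If $m\ge m_*$ and $k\le m$, then $\|Y_J\|^2\le Cm(1+\ell)$.
\item[(b)] If $m\ge m_*$ and $k\le m/3$, then $\smin(Y_J)\ge c\sqrt m\,e^{-\ell}$.
\item[(c)] If $m<2m_*$ and $k\le m/2$, then $\smin(Y_J)\ge N^{-4}$.
\item[(d)] If $m\ge m_*$ and $m/5\le k\le m/3$, then
\[ \smin(\tX_J)\ \ge\ \frac{c\sqrt{mQ_J}}{\max(1,\|z_J\|/\sqrt m)}\,\exp\Bigl(-\frac{k\ell}{m-k-1}\Bigr). \]
\item[(e)] If $t=0$ and $k\le n/3$, then $\|r(J)\|\,\smin(X_J)\ge cn\,e^{-1.5kL/n}$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a)--(c) follow from Lemma~\ref{lem:rep}(i), (G1), (G2), and a union bound over $J$ and $t$.

For (d), let $T(z,Y)$ be the smallest singular value of $\bigl[\begin{smallmatrix}z^\top\\Y\end{smallmatrix}\bigr]$ divided by $(z^\top(Y^\top Y)^{-1}z)^{1/2}$. First let $G=\bigl[\begin{smallmatrix}g^\top\\Y\end{smallmatrix}\bigr]$ be an $m\times k$ standard Gaussian matrix. As in \eqref{eq:Q}, the quantity $Q=g^\top(Y^\top Y)^{-1}g$ depends only on the range of $G$. It is therefore independent of the singular values of $G$, and is distributed as a ratio $\chi^2_k/\chi^2_{m-k}$ of independent variables. Put $\gamma=m-k-1$. The chi-square moment formula gives $\E Q^{\gamma/2}\le C^m$, and (G2) gives $\E(\smin(G)/\sqrt m)^{-\gamma}\le C^m$. By Markov's inequality,
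\begin{equation}\label{eq:T}
\P\bigl(T(g,Y)\le x\sqrt m\bigr)\le C^mx^{\gamma}.
\end{equation}

Now condition on $\cF_t$, which fixes $z_J$. Multiply $\tX_J$ on the right by the inverse square root of the row covariance of $Y_J$. This leaves $Q_J$ unchanged, and changes $\smin(\tX_J)$ and $\|z_J\|$ by factors of at most $\sqrt K$. So we may assume that $Y_J$ is standard Gaussian.

By rotation invariance, $T(z_J,Y_J)$ has the law of $T(\lambda g,Y)$ with $\lambda=\|z_J\|/\|g\|$, and the latter is independent of $\|g\|$. Scaling the first row shows that $T(\lambda g,Y)\ge T(g,Y)/\max(1,\lambda)$. Since $\P(\|g\|\ge\sqrt k/2)\ge1/2$, it follows from \eqref{eq:T} that
\[ \P\Bigl(T(z_J,Y_J)\max(1,\|z_J\|/\sqrt m)\le x\sqrt m\ \Big|\ \cF_t\Bigr)\le C^mx^\gamma . \]
Take $x=c\,e^{-k\ell/\gamma}$ with $c$ small, and sum over $J$ and $t$.

For (e), $\|r(J)\|$ and $X_J$ are independent by Lemma~\ref{lem:fixed}. The negative moments of order $n-k-1$ of $\|r(J)\|/\sqrt n$ and $\smin(X_J)/\sqrt n$ are at most $C^n$. The same union bound applies, and $kL/(n-k-1)\le1.5kL/n+o(1)$.
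\end{proof}

\subsection{Summing over blocks}

We work on the events above, with $\epsilon=0.1$ in Lemma~\ref{lem:progress}, and on $\|y\|^2\le2n$. The constant $\ell_*$ is taken large, and larger than $1+\log(1/\beta)$ if $\beta>0$.

\paragraph{Construction of the blocks.}
Call a time $t$ \emph{regular} if $\|z_J\|^2\le m\ell^3$ for all $|J|\le m$. This holds whenever $z_*(t)^2\le\ell^3$. If $\beta=0$, then $t=0$ is regular, because $\|X_J\|^2\le Cn(1+L)$.

Suppose $\ell\ge\ell_*$ and $m\ge1.2m_*$ at time $t$. We claim that one of the $\lfloor m/\ell\rfloor$ times starting at $t$ is regular. Otherwise, these steps divide the squared residual by at least $(1+\ell^3/(2m))^{\lfloor m/\ell\rfloor}\ge e^{\ell^2/4}$. But by \eqref{eq:Q} and Lemma~\ref{lem:block}(b), they divide it by at most $1+C(N/m)e^{2\ell}\le Ce^{3\ell}$. This proves the claim.

If $\beta=0$, let $t_0=0$. If $\beta>0$, let $t_0$ be the first regular time with $\ell\ge\ell_*$. Write $m_i,\ell_i$ for the values of $m,\ell$ at time $t_i$. Let $t_{i+1}$ be the first regular time with $m\le3m_i/4$, and stop at the first index $I$ with $m_I<2m_*$. The block $J_i=S_{t_{i+1}}\setminus S_{t_i}$ has size $m_i(1/4+O(1/\ell_i))$.

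Since $0.9\log(4/3)>1/4$, Lemma~\ref{lem:progress} gives
\begin{equation}\label{eq:decay}
\|r_{t_{i+1}}\|\le e^{-\ell_i/4}\|r_{t_i}\| .
\end{equation}
Hence $Q_{J_i}\ge c\,e^{\ell_i/2}$. By regularity and Lemma~\ref{lem:block}(a,d), at time $t_i$ we have
\begin{equation}\label{eq:cond}
\smin(\tX_{J_i})\ge c\sqrt{m_i}\,\ell_i^{-3/2}e^{-\ell_i/12},\qquad
\|\tX_J\|\le C\sqrt{m_i}\,\ell_i^{3/2}\quad\text{for all }|J|\le m_i .
\end{equation}

\paragraph{Back substitution.}
Let $t_i<t\le t_{i+1}$ and $h=\hat\theta(S_t)-\hat\theta(S_{t_i})$. Then $\|Xh\|\le\|r_{t_i}\|$. For $l\le i$, let $h_l$ be the part of $h$ in block $J_l$, and let $h_{>l}$ be the part in later blocks. Project $Xh$ on the orthogonal complement of the range of $X_{S_{t_l}}$. With $\tX$ taken at time $t_l$, this gives
\[ \smin(\tX_{J_l})\,\|h_l\|\le\|r_{t_i}\|+\|\tX_{J_{l+1}\cup\dots\cup J_i}\|\,\|h_{>l}\| . \]
Put $\zeta=\|r_{t_i}\|/\sqrt{m_i}$. By \eqref{eq:cond}, for $\ell_*$ large,
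\begin{equation}\label{eq:back}
\|h_{\ge l}\|+\zeta\le\bigl(1+C\ell_l^3e^{\ell_l/12}\bigr)\bigl(\|h_{>l}\|+\zeta\bigr)\le e^{\ell_l/10}\bigl(\|h_{>l}\|+\zeta\bigr).
\end{equation}

If $\beta>0$, there is also the initial block $S_{t_0}$, of size at most $(1-c)n$. By (G2) and a union bound over $2^N$ sets, w.h.p.\ all sets of at most this size have $\smin(X_S)\ge c'\sqrt n$. So this block adds only a constant factor to the recursion.

Combining \eqref{eq:decay} and \eqref{eq:back}, we get
\begin{equation}\label{eq:h}
\|h\|\le C\,(3/2)^{i/2}\exp\Bigl(\frac1{10}\sum_{l\le i}\ell_l-\frac14\sum_{l<i}\ell_l\Bigr).
\end{equation}
For $i\ge1$ we have $\ell_i\le\ell_{i-1}+1$. The right side is then at most $C\exp(-\frac1{40}\sum_{l<i}\ell_l)$. These bounds sum over $i\ge1$ to at most $Ce^{-\ell_0/40}$.

\paragraph{The last steps.}
Split the steps after $t_I$ into $O(\log m_*)$ blocks. Each block has $\lfloor m/2\rfloor$ steps, except for a final single step when $m=1$. By Lemma~\ref{lem:block}(c), and by \eqref{eq:crude} for the final step, each block has $\smin(\tX_J)\ge N^{-4}$. Since $\|X\|^2\le5N$, each contributes a factor of at most $N^6$ to the recursion \eqref{eq:back}.

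On the other hand, $I\ge c\log n$ and $\ell_l\ge l\log(4/3)$, so $\sum_{l<I}\ell_l\ge c\log^2n$. Hence, for all $t_I<t\le n$,
\[ \|\hat\theta(S_t)-\hat\theta(S_{t_I})\|\le\exp\bigl(O(\log n\,\log\log n)-c\log^2n\bigr)\to0 . \]

\paragraph{The first steps.}
If $\beta>0$, then $\|\hat\theta(S_t)\|\le\|y\|/(c'\sqrt n)\le C$ for $t\le t_0$. Also, $\ell_0$ is bounded, so \eqref{eq:h} is bounded for $i=0$. This proves the theorem for $\beta>0$.

If $\beta=0$, then $t_1\le n/3$. For $t\le n/3$, Lemma~\ref{lem:progress} gives $\|r_t\|\le\sqrt{2n}\,e^{-0.9tL/n}$. Lemma~\ref{lem:block}(e) then gives $\smin(X_{S_t})\ge c\sqrt n\,e^{-0.6tL/n}$. So for $t<t'\le\min(t+n/L,\,n/3)$,
\[ \|\hat\theta(S_{t'})-\hat\theta(S_t)\|\le\|r_t\|/\smin(X_{S_{t'}})\le Ce^{-0.3tL/n}. \]
Summing all the bounds, we find that w.h.p., for all $t\le n/4$ and all $p\in[t,n]$,
\begin{equation}\label{eq:tail}
\|\hat\theta(S_p)-\hat\theta(S_t)\|\le Ce^{-0.3tL/n}+o(1).
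\end{equation}
Taking $t=0$ proves the theorem for $\beta=0$. \qed

\section{Proof of Theorem~\ref{thm:best}}\label{app:best}

In this appendix, $m=n-p$ and $q=m/n$. We treat two cases together, since the second is needed for Theorem~\ref{thm:exact}.
\begin{itemize}
\item Case I: $\beta>0$, and $p/n\to\alpha<1$ with $1-\alpha$ small enough. We put $\delta=C_0q^2n$ for a large constant $C_0$. Constants do not depend on $\alpha$, and are locally uniform in $\beta$.
\item Case II: $\beta=0$, and $p/n\to\alpha\in(0,1)$. We put $\delta=n/L^3$. Constants may depend on $\alpha$.
\end{itemize}
By \eqref{eq:xstar}, $x_*\le e^{-c/q}$ in Case I, and $x_*\le e^{-cL}$ in Case II. In both cases $\log(1/x_*)=O(\log n)$, and $nx_*+\log n$ is an arbitrarily small fraction of $\delta$.

\begin{proposition}\label{prop:exist}
In Case I, $\|r(S_p^*)\|^2\le Cnx_*$ w.h.p. In Case II, under B.1, $\|r(S_p^*)\|^2\le(1+\op(1))\,nvx_*$.
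\end{proposition}

We first deduce Theorem~\ref{thm:best}. Fix $S$ of size $p$. By Lemma~\ref{lem:fixed}, $\|r(S)\|^2\sim v_S\chi^2_m$ is independent of $\Err(S)\sim v_S(1+\chi^2_p/\chi^2_{m+1})$. Since $v_S\ge1/K$ and $\Lambda(m,p)\ge(cn/m)^{m/2}$,
\[ \sum_{|S|=p}\P\bigl(\|r(S)\|^2\le Cnx_*\bigr)\le\binom Np\Bigl(\frac{eCKnx_*}m\Bigr)^{m/2}\le C_1^m . \]
For a large enough constant $C_2$, chi-square tail bounds give
\[ \P\Bigl(\chi^2_p/\chi^2_{m+1}\notin\Bigl[\frac1{C_2q},\frac{C_2}q\Bigr]\Bigr)\le(2C_1)^{-m}+e^{-cn}. \]
The product of the two bounds tends to zero if $1-\alpha$ is small. So w.h.p.\ every set with $\|r(S)\|^2\le Cnx_*$ has error of order $1/q$. By Proposition~\ref{prop:exist}, $S_p^*$ is such a set. This proves the theorem, and it remains to prove the proposition.

\subsection{A second moment bound}

Let $\gamma_s$ denote the law $\mathcal N(0,sI_n)$. For $S\subset\{1,\dots,N\}$, let $E_S\subset\R^N$ be the space of vectors that are supported on $S$ and orthogonal to $\theta$. Its dimension is $|S|$ or $|S|-1$. We use these spaces because the restriction of $X$ to $\theta^\perp$ is independent of $y$. Define the closed cones
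\[ \cC_S=\{u\in\R^n:\dist^2(u,XE_S)\le x_*\|u\|^2\},\qquad \cC=\bigcup_{|S|=p}\cC_S . \]

\begin{lemma}\label{lem:cover}
In both cases, $\gamma_1(\cC)\ge e^{-5\delta}$ w.h.p.
\end{lemma}

\begin{proof}
Let $u\sim\gamma_1$ be independent of $X$. Put $k_0=q^3n$ in Case I and $k_0=n/L^5$ in Case II.

\emph{Pairs of sets.}
Fix $S$, and suppose $u\in\cC_S$. For $J\subset S$ with $|J|=j=p-k$, let $F_J=E_S\cap E_{S\setminus J}^\perp$. Then $\dim F_J\le j$. Let $R_J$ be the fraction of the squared norm of the projection of $u$ on $XE_S$ that is orthogonal to $XF_J$. Thus
\[ \dist^2(u,XF_J)\ge(1-x_*)R_J\|u\|^2 . \]

Let $S'$ be another set of size $p$, with $S\cap S'=J$ and $k>k_0$. Since $E_{S'}\perp E_{S\setminus J}$, we have $E_{S'}\subset F_J\oplus F'$, where $F'$ is the projection of $E_{S'}$ on $E_S^\perp$. This projection annihilates $E_J$, so $\dim F'\le k$. The restriction of $X$ to $F'$ is independent of $u$ and of $X|_{E_S}$. By \eqref{eq:beta},
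\[ \P\bigl(u\in\cC_{S'}\mid u,X|_{E_S}\bigr)\le\Lambda(m,k)\Bigl(\frac{x_*}{(1-x_*)R_J}\Bigr)^{m/2}. \]
There are at most $(eN/k_0)^{2k_0}\le e^\delta$ sets $S'$ with $k\le k_0$. Using \eqref{eq:xstar}, we obtain
\begin{equation}\label{eq:pairs}
\sum_{S'}\P\bigl(u\in\cC_{S'}\mid u,X|_{E_S}\bigr)\le e^\delta+(1-x_*)^{-m/2}\sum_{k>k_0}T_k,
\qquad T_k:=\pi_k\frac{\Lambda(m,k)}{\Lambda(m,p)}\sum_{\substack{J\subset S\\|J|=p-k}}R_J^{-m/2}.
\end{equation}
Here $\pi_k=\binom{N-p}k/\binom Np$ is the probability that a uniformly random $p$-set meets $S$ exactly in $J$. In particular, $\pi_k\le(p/N)^j\le e^{-jL}$.

\emph{Truncation.}
Let $\P_S$ be the law of $u$ given $X$ and $u\in\cC_S$. We claim that $\P_S(T_k>e^\delta)\le n^{-2}$ for each $k>k_0$.

Under $\P_S$, the projection of $u$ on $XE_S$ has a uniform direction. So $R_J$ stochastically dominates $\Beta(\frac{k-1}2,\frac j2)$, which is read as $1$ if $j=0$. The Beta moment formula, and the bound $(\log\Gamma)''(t)\le1/(t-1)$, give $\log\E_SR_J^{-k/4}\le\frac k4\log(1+4j/k)$.

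Put $\lambda=\min(1,k/(2m))$ and $\nu=\min(j,k)$. We use Markov's inequality for $T_k^\lambda$, the subadditivity of $t\mapsto t^\lambda$, and $\lambda m/2\le k/4$. This gives
\begin{equation}\label{eq:frac}
\P_S(T_k>e^\delta)\le\exp\bigl(-\lambda\delta-\lambda jL+C\nu\log(en/\nu)\bigr),
\end{equation}
where the last term is zero if $\nu=0$. Since $\lambda\delta/\log n\to\infty$ for $k>k_0$, the claim holds whenever the last term is at most $\lambda jL+\lambda\delta/2$.

In Case II with $k\le j$, we have $\lambda jL\ge ckL$, while the last term is $O(k\log L)$. In Case II with $k>j$, we have $\lambda\ge c$. The last term is then $O(j\log L)$ if $j\ge k_0$, and $o(\delta)$ otherwise. So the claim holds in Case II.

In Case I with $k<c_1n$, we have $\lambda jL\ge c\min(n,k/q)$. The last term is at most the smaller of $Cc_1\log(e/c_1)\,n$ and $Ck\log(e/q^3)$. This suffices if we first take $c_1$ small and then take $q$ small.

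In Case I with $k\ge c_1n$, we bound $\E_ST_k$ directly. Taylor expansion of $\log\Gamma$ gives
\[ \log\frac{\Lambda(m,k)}{\Lambda(m,p)}=\frac m2\log\frac kp+O(m^2/n),\qquad
\log\E_SR_J^{-m/2}\le\frac m2\log\frac pk+O(m^2/n). \]
Since $\pi_k\binom pk\le1$, we get $\E_ST_k\le e^{Cq^2n}\le e^{\delta/2}$ for $C_0$ large. This completes the proof of the claim.

\emph{Conclusion.}
Let $Z$ be the number of sets $S$ for which $u\in\cC_S$ and $T_k\le e^\delta$ for all $k>k_0$. By the claim and \eqref{eq:beta}, for almost every $X$,
\[ \E[Z\mid X]\ge\frac12\binom Np\,\P\Bigl(\Beta\bigl(\tfrac{m+1}2,\tfrac{p-1}2\bigr)\le x_*\Bigr)\ge e^{-\delta}. \]
Also, $\E Z\le1$. Whether $S$ is counted depends only on $u$ and $X|_{E_S}$, so \eqref{eq:pairs} gives $\E Z^2\le e^{2\delta}$. Hence $\E[Z^2\mid X]\le e^{3\delta}$ w.h.p. By the Cauchy--Schwarz inequality, $\gamma_1(\cC)\ge\E[Z\mid X]^2/\E[Z^2\mid X]\ge e^{-5\delta}$.
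\end{proof}

\subsection{Hitting a small set with a random subspace}

\begin{lemma}\label{lem:hit}
Fix $\eta\in(0,1]$. Let $\mathcal D\subset\R^n$ be compact, with $\gamma_{1+\eta}(\mathcal D)\ge e^{-\delta}$ and $\sqrt n\le\delta\le n$. Let $G$ be an $n\times M$ standard Gaussian matrix with $M\ge C_\eta\delta$. There is an $s\in[1,1+\eta]$ such that an independent $u\sim\gamma_s$ lies in $\mathcal D+\operatorname{range}(G)$ with probability $1-o(1)$. Neither $s$ nor the $o(1)$ term depends on $\mathcal D$.
\end{lemma}

\begin{proof}
\emph{One round.}
Let $A$ be a closed set with $\gamma_{s+\Delta}(A)\ge e^{-d}$, where $s\in[1,2]$, $\Delta\in(0,1]$ and $d\ge1$. Put $\mu(u)=\P(u+\sqrt\Delta\,g\in A)$. By (G5), the function $\sqrt{2\log(1/\mu)}$ is $\Delta^{-1/2}$-Lipschitz. For $u\sim\gamma_s$, we have $\P(\mu(u)\ge e^{-d}/2)\ge e^{-d}/2$. So (G3) gives
\begin{equation}\label{eq:mu}
\P\bigl(\mu(u)\ge e^{-D}\bigr)\ge1-e^{-d},\qquad D:=Cd/\Delta .
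\end{equation}

Let $G'$ be an $n\times M'$ standard Gaussian matrix with $M'\ge D$. Let $a$ be uniform on the unit sphere of $\R^{M'}$, and define
\[ \omega(u)=\frac1{\mu(u)+e^{-D}},\qquad Z(u,G')=\omega(u)\,\P_a\bigl(u+\sqrt\Delta\,G'a\in A\bigr),\qquad W(G')=\E_uZ(u,G'). \]
If $Z>0$, then $u\in A+\operatorname{range}(G')$. By \eqref{eq:mu}, $\E W\ge1/4$. Let $a'$ be an independent copy of $a$. By (G4), for every $u$,
\begin{equation}\label{eq:Z2}
\E_{G'}Z^2\le\E\,e^{2D|\langle a,a'\rangle|}\le2e^{2D^2/M'} .
\end{equation}
The Paley--Zygmund inequality then gives $\P(W\ge1/8)\ge c\,e^{-2D^2/M'}$.

Next we show that $\log W$ is concentrated. Let $\varphi_s$ be the density of $\gamma_s$. Then $W=\E_aF(\sqrt\Delta\,G'a)$, where
\[ F(z)=\int_A\omega(u-z)\varphi_s(u-z)\,du . \]
We have $\omega\le e^D$, and (G5) gives $\|\nabla\log\omega\|\le\sqrt{2D/\Delta}$. Differentiating $F$ and using (G5) again,
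\[ \|\nabla F\|\le F\Bigl(\sqrt{2\log(e^D/F)}+\sqrt{2D/\Delta}\Bigr)\le3\Delta^{-1/2}F\sqrt{\log(e^{2D}/F)} . \]
The function $x\mapsto x\sqrt{\log(e^{2D}/x)}$ is concave, so $\|\nabla W\|\le3W\sqrt{\log(e^{2D}/W)}$. That is, $\sqrt{\log(e^{2D}/W)}$ is a $\frac32$-Lipschitz function of $G'$.

Let $1\le t\le D$. By (G3), with probability at least $1-e^{-t}$,
\[ \log\frac1W\le\Bigl(\sqrt{2D+3}+C\sqrt{D^2/M'+t}\Bigr)^2-2D\le C\sqrt{D\,(D^2/M'+t)} . \]
By \eqref{eq:Z2} and Markov's inequality, $\E_uZ^2\le2e^{2D^2/M'+t}$ with probability at least $1-e^{-t}$. So, with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:round}
\gamma_s\bigl(A+\operatorname{range}(G')\bigr)\ge\frac{W^2}{\E_uZ^2}\ge\exp\Bigl(-C\sqrt{D\,(D^2/M'+t)}\Bigr).
\end{equation}

\emph{Iteration.}
Start from $A=\mathcal D$ and variance $1+\eta$. In round $i=0,1,\dots$, use fresh columns of $G$ and the parameters
\[ d_i=2^{-i}\delta,\qquad \Delta_i=\frac\eta{2(i+1)^2},\qquad M_i=\lceil C'd_i/\Delta_i^3\rceil,\qquad t=\log n . \]
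Suppose $C'$ is large and $d_i\ge\log^4n$. Then the right side of \eqref{eq:round} is at least $e^{-d_{i+1}}$, so the next round can proceed. There are $O(\log n)$ such rounds, and w.h.p.\ all of them succeed. They use $O(\delta/\eta^3)$ columns, and $\sum_i\Delta_i<\eta$.

In the final round we take $d=\log^4n$, the next value of $\Delta_i$, and $M'=\lceil\sqrt n\rceil$. Then $D=O(\log^6n)$. For every $u$ with $\mu(u)\ge e^{-D}$, (G4) and the second moment method give
\[ \P_{G'}(Z>0)\ge1/\E\,e^{2D|\langle a,a'\rangle|}\to1 . \]
Together with \eqref{eq:mu}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}

In Case I, take $H=\emptyset$ and $\eta=1$. In Case II, take $H$ from B.1 and fix any $\eta\in(0,1]$. Reserve a set $P$ of $\lceil C'_\eta\delta\rceil$ variables outside $H$, and put $d=|H\cup P|$. Thus $d=O(q^2n)$ in Case I, and $d=o(n/L)$ in Case II.

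Apply Lemma~\ref{lem:cover} to the other $N-d$ variables, with sets of size $p-d$ and threshold $x'=x_*(N-d,p-d)$. This changes $\delta$ by at most a factor of $4$. Let $\cC$ be the resulting cone, and put
\[ \mathcal D=\cC\cap\{u:\|u\|^2\le(1+\eta)^2n\}. \]
Since $\cC$ is a cone, $\gamma_{1+\eta}(\mathcal D)\ge\gamma_1(\cC)/2\ge e^{-21\delta}$ w.h.p.

The vector $\xi=y-X_{H\cup P}\theta_{H\cup P}$ is $\mathcal N(0,v_{H\cup P}I_n)$. By the definition of the spaces $E_S$, the objects $\xi$, $X_P$ and $\mathcal D$ are independent. For $C'_\eta$ large, Lemma~\ref{lem:hit} shows that w.h.p.
\[ (s/v_{H\cup P})^{1/2}\,\xi\in\mathcal D+\operatorname{range}(X_P),\qquad\text{where }s\ge1 . \]
Hence there is a set $S$ of size $p-d$ with $\|r(S\cup H\cup P)\|^2\le(1+\eta)^2\,n\,v_H\,x'$.

It remains to compare $x'$ with $x_*$. By \eqref{eq:xstar}, $\log x_*=-\frac2m\bigl(\log\binom Np+\log\Lambda(m,p)\bigr)$. The bracket is $O(n(1+L))$. On passing to $x'$, the bracket changes by $O(d(1+L+\log(n/m)))$, and $2/m$ changes by $O(d/m^2)$. Therefore
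\[ |\log(x'/x_*)|=O\bigl(d\,n(1+L)/m^2\bigr). \]
This is $O(1)$ in Case I and $o(1)$ in Case II. Since $\eta$ is arbitrary in Case II, the proposition follows. \qed

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

\subsection{Sets that reach the first moment threshold}

\begin{lemma}\label{lem:sat}
Assume A.1, A.2 and B.1, and let $2\le p\le(1-c)n$. Let $\hat S$ be any data-dependent set of size $p$ with $\|r(\hat S)\|^2\le(1+\op(1))\,nvx_*$. Then
\[ \Err(\hat S)=v+v(1-x_*)\frac n{n-p}+\op(1). \]
\end{lemma}

\begin{proof}
Write $\xi_S=\xi_{S\cap H}-X_{S\setminus H}\theta_{S\setminus H}$. The first term ranges over $2^{|H|}=e^{o(n)}$ isotropic Gaussian vectors, so their norms concentrate simultaneously. The second term has squared norm $o(n)$ uniformly in $S$, by B.1 and the bound $\|X_S\|^2\le Cn(1+L)$. So, uniformly over $|S|=p$,
\[ \|\xi_S\|^2/n=v_S+\op(1),\qquad v_S\ge v-o(1). \]

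Fix $\eta\in(0,1)$, and put $m=n-p$. By \eqref{eq:beta} and \eqref{eq:xstar}, the probability that some $S$ has $b_S\le(1-\eta)x_*$ is at most $(1-\eta)^{m/2}\to0$. The hypothesis on $\hat S$ therefore forces $b_{\hat S}=(1+\op(1))x_*$ and $\|\xi_{\hat S}\|^2/n=v+\op(1)$. Hence also $v_{\hat S}=v+\op(1)$.

By the independence in Lemma~\ref{lem:fixed}, the probability that some $S$ has both $b_S\le(1+\eta')x_*$ and $|U_S/m-1|>\eta$ is at most $2(1+\eta')^{m/2}e^{-c\eta^2m}$. This tends to zero for small $\eta'$. So $U_{\hat S}/m\to1$ in probability, and the formula for the error in Lemma~\ref{lem:fixed} completes the proof.
\end{proof}

\subsection{Proof of Parts (i) and (ii)}

First suppose that $pL/n\to x\in(0,\infty)$. Then $\log\binom Np=xn+o(n)$ and $\log\Lambda(n-p,p)=o(n)$, so $x_*\to e^{-2x}$.

Fix $\eta\in(0,1)$. For every $t$,
\[ \|r_t\|^2=\langle r_t,y\rangle\le\|r_t\|\bigl(z_*(t)\sqrt{|H|}+\|\xi_H\|\bigr). \]
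So, while $\|r_t\|\ge(1+\eta)\|\xi_H\|$, we have $z_*(t)^2|H|\ge\eta^2\|\xi_H\|^2$. Now $\|\xi_H\|^2=(1+\op(1))nv$, and w.h.p.\ $\max_j\|x_j\|^2\le2n$. Each such step therefore multiplies the squared residual by at most $1-c\eta^2/|H|$. By A.2, w.h.p.\ $\|y\|^2\le2K\|\xi_H\|^2$. Hence $\|r_t\|\le(1+\eta)\|\xi_H\|$ after $O(|H|/\eta^2)=o(n/L)$ steps.

Apply Lemma~\ref{lem:progress} to the remaining steps up to $p$. Since $\eta$ and $\epsilon$ are arbitrary,
\[ \|r(S_p^*)\|^2\le\|r(S_p)\|^2\le(1+\op(1))\,nv\,e^{-2x}. \]
By Lemma~\ref{lem:sat}, both sets have error $v(2-e^{-2x})+\op(1)$. This proves (ii), and proves (i) when $pL/n$ has a finite limit.

Now suppose that $pL/n\to\infty$. Take $t=\lfloor xn/L\rfloor$ for a fixed $x$. By \eqref{eq:tail} and the triangle inequality, w.h.p.
\[ \bigl|\sqrt{\Err(S_p)}-\sqrt{\Err(S_t)}\bigr|\le Ce^{-0.3x}+o(1). \]
Letting $n\to\infty$ and then $x\to\infty$ gives $\Err(S_p)=2v+\op(1)$. The general case of (i) follows by passing to subsequences.

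\subsection{Proof of Part (iii)}

Here $x_*\to0$. By Case II of Proposition~\ref{prop:exist}, the set $S_p^*$ satisfies the hypothesis of Lemma~\ref{lem:sat}. That lemma gives $\Err(S_p^*)=v+v/(1-\alpha)+\op(1)$. \qed

\end{document}
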